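# An elementary, unconditional proof of the sum rule for fused loop models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinn-Justin showed, assuming a degree conjecture, that the ground state of the spin-$\ell/2$ loop model at its combinatorial point satisfies a Schur function sum rule. Fonseca and Zinn-Justin later proved the conjecture using vertex operators. We give one short proof of both results. Beyond the standard fusion formalism, it uses only linear algebra and counting zeros of polynomials.

## 1. The theorem

Fix $\ell,m\ge1$, and put $L=2m$ and $N=\ell+2$. We use Temperley–Lieb diagrams with loop weight $-q-q^{-1}$. A *cable* is a bundle of $\ell$ parallel strands carrying the Jones–Wenzl projector.

Place $L$ groups of $\ell$ points on a circle. The state space $\mathcal H$ has a basis of *patterns*. These are the noncrossing pairings with no arch inside a group, with a projector attached to each group. Two patterns made of whole cables play a special role:

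- the pattern $0$ joins group $2i-1$ to group $2i$;
- the pattern $\delta$ joins group $i$ to group $L+1-i$.

The linear form $v(\psi)=\langle0|\psi\rangle$ glues $\psi$ to the mirror image of $0$ and evaluates the closed diagram. The rotation $\rho$ sends group $i$ to group $i+1$.

On two adjacent cables, let $e^{(j)}$ be the diagram with $j$ nested cups and $j$ nested caps between the cables, so that $e^{(0)}=1$. Write $[k]=(q^k-q^{-k})/(q-q^{-1})$, use the corresponding binomial coefficients, and set
$$g(x,y)=\prod_{k=1}^{\ell}(q^kx-q^{-k}y).$$
The fused $R$-matrix is
$$R(x,y)=\frac1{g(y,x)}\sum_{j=0}^{\ell}\begin{bmatrix}\ell\\ j\end{bmatrix}\prod_{k=1-j}^{\ell-j}(q^kx-q^{-k}y)\;e^{(j)}.\tag{1}$$
This is the expansion in [ZJ, §2.4], with its signs adjusted to agree with the fusion product and with $R(x,x)=1$. A subscript $i$ denotes action on cables $i,i+1$. The transfer matrix is
$$T(t)=\operatorname{tr}_{\rm aux}R_L(z_L,t)\cdots R_1(z_1,t),$$
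in which an auxiliary cable crosses all $L$ cables and closes up around the circle.

Finally, let
$$\Pi(z)=(-1)^{\ell m(m-1)/2}\prod_{1\le i<j\le m}g(z_i,z_j)\,g(z_{m+i},z_{m+j}),$$
and let $s_Y$ be the Schur polynomial of $Y=((m-1)\ell,(m-1)\ell,\dots,\ell,\ell,0,0)$.

**Theorem.** *Let $q=q_0:=-e^{\pm i\pi/N}$. For generic $t$ and $z$, the number $1$ is a simple eigenvalue of $T(t)$. Its eigenvector $\Psi(z)$ is independent of $t$ and can be normalized by $\Psi_\delta=\Pi$. Then:*

*(a) The components of $\Psi$ are coprime homogeneous polynomials of degree $\ell m(m-1)$.*

*(b) $\langle0|\Psi\rangle=s_Y(z_1,\dots,z_{2m})$.*

### Previous results

The case $\ell=1$ is due to Di Francesco and Zinn-Justin [DZ]. Part (b) is the main theorem (Theorem 4) of [ZJ]. It is proved there assuming (a), which is Conjecture 1 of that paper, and the calculation needed for simplicity of the eigenvalue is omitted.

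Fonseca and Zinn-Justin [FZ] proved (a) by solving the level-$\ell$ quantum Knizhnik–Zamolodchikov equation. They use vertex operators built from bosons and $q$-parafermions, multiple contour integrals, and the theorem of Feigin, Jimbo, Miwa and Mukhin on Macdonald polynomials. The combination of [ZJ] and [FZ] is the only earlier proof for general $\ell$ that I know.

### What is new

The statement is known. The proof is simpler in three ways.

1. **The vector is defined by one linear equation**, equation (9). Its polynomiality, degree and cyclic symmetry all follow from one factorization. This replaces the machinery of [FZ]. It also replaces the arguments in [ZJ] for the exchange relation and the partial degrees.
2. **Simplicity takes a few lines**, because a product of transfer matrices has rank one at a suitable point.
3. **The Schur polynomial is identified from its value at one point.** This replaces the recursion in the system size and the two inductions that conclude the proof in [ZJ].

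Several ideas are borrowed. From [ZJ] I keep the strategy of combining symmetry, degree and vanishing, as well as the short arguments for Proposition 3(iv) and Lemma 4. Deforming $q$ and using a polynomial with the vanishing property of Lemma 2 come from [FZ]. Lemma 1 is a form of the triangularity of weight functions [TV]. Formula (7) is a Feigin–Odesskii shuffle product [FO], which at $q=1$ is the formula of [CGT] for the Read–Rezayi state. Everything needed from these sources is proved below.

## 2. Standard background

We use four standard facts about the model at generic $q$. The first two specialize to $q_0$, since $[1],\dots,[\ell+1]$ do not vanish there.

**(F1) Projectors** [KL]. The projector $p^{(k)}$ on $k$ strands is killed by every cup and cap. Hence any diagram from one cable to one cable is a scalar. Closing $k-j$ strands of $p^{(k)}$ gives $(U_k/U_j)\,p^{(j)}$, where $U_k=(-1)^k[k+1]$.

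**(F2) Fusion** [KRS, KR]. We have $R(x,y)R(y,x)=1$ and
$$R_{i+1}(y,u)R_i(x,u)R_{i+1}(x,y)=R_i(x,y)R_{i+1}(x,u)R_i(y,u).$$
Consequently the $T(t)$ commute. The normalization in (1) is the one for which $R\,e^{(\ell)}=e^{(\ell)}$.

**(F3) Spins** [FK]. Let $V$ be the irreducible $U_q(\mathfrak{sl}_2)$-module with weight basis $u_0,\dots,u_\ell$, where the index counts up spins. Say that $u_{k_1}\otimes\dots\otimes u_{k_L}$ has *weight* $\sum k_i$. Replacing each arch by ${\uparrow\downarrow}-q\,{\downarrow\uparrow}$ identifies $\mathcal H$ with the invariants in $V^{\otimes L}$. These are the vectors of weight $\ell m$ killed by the lowering generator $F$. The rotation $\rho$ moves the last tensor factor $u_k$ to the front and multiplies by $(-q)^{\ell-2k}$.

**(F4) The monodromy matrix** [KRS, KR]. With $u_{-1}=u_{\ell+1}=0$, define a $2\times2$ matrix of operators on $V$ by
$$\mathcal L(w|z)\,u_k=\begin{pmatrix}(q^kz-q^{-k}w)\,u_k&(q-q^{-1})^2[k+1][\ell-k]\,zw\,u_{k+1}\\ u_{k-1}&(q^{\ell-k}z-q^{k-\ell}w)\,u_k\end{pmatrix}.$$
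Up to a scalar and a diagonal change of basis, this is a single strand of parameter $q^{1-\ell}w$ crossing a cable of parameter $z$. Write
$$\mathcal L_1(w|z_1)\cdots\mathcal L_L(w|z_L)=\begin{pmatrix}A(w)&B(w)\\ C(w)&D(w)\end{pmatrix},$$
where $\mathcal L_i$ acts on the $i$th tensor factor. By the Yang–Baxter equation, the $C(w)$ commute with one another, and
$$C(w|z)\,R_i(z_i,z_{i+1})=R_i(z_i,z_{i+1})\,C(w|s_iz),$$
where $s_i$ swaps $z_i$ and $z_{i+1}$. The operator $C(w)$ lowers weight by one and has degree $L-1$ in $w$. On each weight space its leading coefficient is a nonzero multiple of $F$.

## 3. A polynomial vector for generic $q$

In this section $q$ and the $z_i$ are indeterminates, and vector spaces are over $\mathbb C(q,z)$. The symbol $\doteq$ means equality up to a nonzero factor in $\mathbb C(q)$. A *string* is a list $x,q^2x,\dots,q^{2\ell}x$.

### Vectors as symmetric polynomials

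For the moment let $L,n\ge0$ be arbitrary. Let $\varepsilon$ extract the coefficient of $u_0^{\otimes L}$. For $\psi\in V^{\otimes L}$ of weight $n$, put
$$\Theta_z\psi\,(w_1,\dots,w_n)=\varepsilon\,C(w_1)\cdots C(w_n)\,\psi.$$
Since $\varepsilon\, e_i^{(j)}=0$ for $j>0$, formula (1) and (F4) give
$$\Theta_z\,R_i(z_i,z_{i+1})=\frac{g(z_i,z_{i+1})}{g(z_{i+1},z_i)}\,\Theta_{s_iz}.\tag{2}$$

Let $W_n(z)$ be the space of symmetric polynomials in $w_1,\dots,w_n$, of degree less than $L$ in each variable, that vanish whenever $\ell+1$ of the variables form a string starting at some $z_i$.

**Lemma 1.** *$\Theta_z$ is an isomorphism from the weight-$n$ subspace of $V^{\otimes L}$ onto $W_n(z)$.*

*Proof.* We use induction on $L$. For $L=0$, both spaces have dimension $1$ if $n=0$ and dimension $0$ otherwise.

Let primes refer to the factors $2,\dots,L$, and put $\xi_k=q^{2(\ell-k)}z_1$. By definition,
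$$C(w)(u_k\otimes\phi)=u_{k-1}\otimes A'(w)\phi+q^{k-\ell}(\xi_k-w)\,u_k\otimes C'(w)\phi.\tag{3}$$
The upper right entry of $\mathcal L$ never produces $u_0$, so $\varepsilon'A'(w)=\prod_{j>1}(z_j-w)\,\varepsilon'$. Let $\varepsilon_k$ extract the coefficient of $u_k\otimes u_0\otimes\dots\otimes u_0$. Then
$$\varepsilon_k\,C(\xi_k)=\prod_{j>1}(z_j-\xi_k)\;\varepsilon_{k+1},\qquad\varepsilon_{\ell+1}=0.$$
Thus $\Theta_z\psi$ vanishes on the string starting at $z_1$. By (2), the image of $\Theta_z$ is unchanged when the $z_i$ are permuted. So this image lies in $W_n(z)$.

Write $\psi=\sum_ju_j\otimes\psi_j$, and suppose that $\psi_j=0$ for $j>k$. The last display and (3) give
$$\Theta_z\psi\,(\xi_0,\dots,\xi_{k-1},w)\doteq\prod_{i<k}\prod_{j>1}(z_j-\xi_i)\,\prod_a(w_a-\xi_k)\;\Theta_{z'}\psi_k\,(w),\tag{4}$$
where $w$ denotes the remaining $n-k$ variables. Taking $k$ maximal with $\psi_k\ne0$ proves injectivity by induction.

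For surjectivity we count dimensions. Let $W^k\subseteq W_n(z)$ consist of the $f$ with $f(\xi_0,\dots,\xi_{k-1},w)\equiv0$, and set $W^k=W_n(z)$ if $k>n$. Then
$$0=W^0\subseteq W^1\subseteq\dots\subseteq W^{\ell+1}=W_n(z).$$
For $k\le\min(\ell,n)$, the map
$$f\longmapsto f(\xi_0,\dots,\xi_{k-1},w)\Big/\prod_a(w_a-\xi_k)$$
embeds $W^{k+1}/W^k$ in $W_{n-k}(z')$. Hence $\dim W_n(z)\le\sum_k\dim W_{n-k}(z')$. By induction, this sum is the dimension of the weight-$n$ subspace. ∎

Let $\psi^{\rm first},\psi^{\rm last}\in V^{\otimes(L-1)}$ be the coefficients of $u_\ell$ in the first and last factor of $\psi$. For $k=\ell$, equation (4) holds for every $\psi$ and reads
$$\Theta_z\psi\,(q^2z_1,\dots,q^{2\ell}z_1,w)\doteq\prod_{j>1}g(z_1,z_j)\prod_a(w_a-z_1)\;\Theta_{z_2,\dots,z_L}\psi^{\rm first}(w).\tag{5}$$
The same computation applies to the last factor. The relevant diagonal entry on $u_k$ now vanishes at $w=q^{2k}z_L$. The role of $A'$ is played by the operator $D$ of the first $L-1$ factors, with eigenvalue $\prod_{j<L}(q^\ell z_j-q^{-\ell}w)$. This gives
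$$\Theta_z\psi\,(z_L,\dots,q^{2\ell-2}z_L,w)\doteq\prod_{j<L}g(z_j,z_L)\prod_a(w_a-q^{2\ell}z_L)\;\Theta_{z_1,\dots,z_{L-1}}\psi^{\rm last}(w).\tag{6}$$

### A polynomial that vanishes on every string

From now on $L=2m$ and $n=\ell m$. Sum over the colourings $c:\{1,\dots,n\}\to\{1,\dots,\ell\}$ that use each colour $m$ times:
$$P(w)=\sum_c\ \prod_{\substack{a\ne b\\ c(a)=c(b)}}(w_a-q^2w_b)\prod_{c(a)<c(b)}\frac{w_a-q^2w_b}{w_a-w_b}.\tag{7}$$

**Lemma 2.** *$P$ is a nonzero symmetric polynomial of degree at most $L-2$ in each variable, and it vanishes on every string. Moreover,*
$$P(q^2x,\dots,q^{2\ell}x,w)=Q(w)\prod_{a=1}^{\ell(m-1)}(w_a-x)(w_a-q^{2\ell+2}x),\tag{8}$$
*where $Q$ does not depend on $x$.*

*Proof.* The sum is symmetric. Its product with the Vandermonde determinant is an antisymmetric polynomial, so $P$ is a polynomial. Each term is $O(w_a^{2m-2})$ as $w_a\to\infty$. At $q=1$ and distinct real $w_a$, all terms are nonzero and have the same sign, so $P\ne0$.

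If $w_{a+1}=q^2w_a$, a term vanishes unless $c(a)<c(a+1)$. A nonzero term on a string would therefore need $\ell+1$ colours.

Setting $w_a=x$ or $w_a=q^{2\ell+2}x$ on the left of (8) completes a string. So the product on the right divides the left side. That product has degree $\ell(L-2)$ in $x$, which is the most the left side can have. ∎

### The vector

Since $P\in W_n(z)$, Lemma 1 defines a nonzero vector $\Psi(z)$ by
$$\boxed{\ \Theta_z\Psi(z)=G(z)\,P,\qquad G(z)=\prod_{i<j}g(z_i,z_j).\ }\tag{9}$$

**Proposition 3.** *The vector $\Psi$ lies in $\mathcal H$ and has the following properties.*

*(i) $\Psi(z)=R_i(z_i,z_{i+1})\Psi(s_iz)$ for $1\le i<L$.*

*(ii) $\rho\,\Psi(z_2,\dots,z_L,q^{2N}z_1)=\kappa\,\Psi(z)$ for some nonzero $\kappa\in\mathbb C(q)$.*

*(iii) $\Psi$ is a polynomial in $z$, of degree at most $\ell(m-1)$ in each variable.*

*(iv) $\Psi=0$ when $z_2=q^{2k}z_1$ and $z_3=q^{2k'}z_2$, where $k,k'\ge1$ and $k+k'<N$.*

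*(v) $\Psi_\delta=\gamma\,\Pi$ for some $\gamma\in\mathbb C(q)$.*

*Proof.* The coefficient of $w_n^{L-1}$ in $P$ is zero, so $\Theta_z(F\Psi)=0$ by (F4). Hence $F\Psi=0$, and $\Psi\in\mathcal H$.

(i) By (2), both sides have the same image under $\Theta_z$.

(ii) Compare (5) with (8) at $x=z_1$, and (6) with (8) at $x=q^{-2}z_L$. Cancel the common factors, and write $y$ for the other $L-1$ parameters. We obtain
$$\begin{aligned}\Theta_y\Psi^{\rm first}(z_1,y)&\doteq G(y)\,Q(w)\prod_a(w_a-q^{2\ell+2}z_1),\\ \Theta_y\Psi^{\rm last}(y,z_L)&\doteq G(y)\,Q(w)\prod_a(w_a-q^{-2}z_L).\end{aligned}\tag{10}$$
The right sides agree when $z_L=q^{2N}z_1$. Hence $\Psi^{\rm first}(z_1,y)\doteq\Psi^{\rm last}(y,q^{2N}z_1)$.

An invariant $\psi$ is determined by $\psi^{\rm first}$, because it is a module map from the irreducible module $V^*$ to $V^{\otimes(L-1)}$. Since $(\rho\psi)^{\rm first}\doteq\psi^{\rm last}$, property (ii) follows.

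(iii) The map $\psi\mapsto\Theta_y\psi^{\rm first}$ is injective on $\mathcal H$ and does not involve $z_1$. Apply a left inverse to the first line of (10). This shows that $\Psi$ is a polynomial in $z_1$ of degree at most $\ell(m-1)$. By (ii), the same holds for each variable in turn. So the reduced denominators of the components involve no $z_i$.

(iv) In $R(x,q^{2k}x)$ with $1\le k\le\ell$, the terms of (1) with $j\le\ell-k$ vanish. By (i), any pattern occurring in $\Psi$ then has at least $\ell+1-k$ arches between groups $1,2$. Likewise it has at least $\ell+1-k'$ arches between groups $2,3$. This requires more than $\ell$ points in group $2$.

(v) For $i\ne m$, the pattern $\delta$ has no arch between groups $i,i+1$. So only the term $j=0$ of (1) contributes to the $\delta$-component of (i). It follows that $\Psi_\delta/\Pi$ is symmetric in $z_1,\dots,z_m$ and in $z_{m+1},\dots,z_L$.

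A pole along a factor $z_j-q^{2k}z_i$ of $\Pi$ would force a pole along $z_i-q^{2k}z_j$, which is not a factor of $\Pi$. So the quotient is a polynomial, and by (iii) it is constant. ∎

## 4. Proof of the theorem

Multiply $\Psi$ by the power of $q-q_0$ that makes its coefficients in the pattern basis finite at $q_0$ and not all zero there. Now set $q=q_0$. Then $\omega=q^2$ is a primitive $N$th root of unity.

Properties (i)–(v) persist. The constant $\kappa$ stays finite and nonzero, because (ii) relates two finite nonzero vectors. It matters that (iv) and (v) were proved before specializing: at $q_0$, the denominator of $R(x,q^{2k}x)$ vanishes for $2\le k\le\ell$.

Put $Z=v(\Psi)$. Fix nonzero numbers $x_1,\dots,x_m$ with distinct $N$th powers, and define
$$z^\circ=(x_1,\omega x_1,\dots,x_m,\omega x_m),\qquad z^*=(x_1,\dots,x_m,\omega x_m,\dots,\omega x_1).$$
By (1), $R(x,\omega x)$ is a finite nonzero multiple of $e^{(\ell)}$.

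### Step 1. The left eigenvector

**Lemma 4.** *We have $vR_i=v$ and $vT(t)=v$.*

*Proof.* We claim that replacing two parallel cables by $e^{(\ell)}$ does not change the value of a closed diagram. The rest of the diagram is a combination of patterns on four groups. Such a pattern has $j,\ell-j,j,\ell-j$ arches between cyclically consecutive groups, for some $j$. By (F1), its two closures have the values $U_\ell^2/U_j$ and $U_\ell^2/U_{\ell-j}$. These agree, because
$$U_j=\frac{\sin((j+1)\pi/N)}{\sin(\pi/N)}=U_{\ell-j}.$$

In a closed diagram we may therefore replace $R$ by $Re^{(\ell)}=e^{(\ell)}$, and then by $1$. This gives $vR_i=v$ and $vT(t)=v\rho$. Finally, $m-1$ such reconnections turn the cable pairing $(1,2)(3,4)\cdots$ into $(2,3)(4,5)\cdots(L,1)$. Hence $v\rho=v$. ∎

### Step 2. The eigenvalue is simple, with eigenvector $\Psi$

Since $R(x,x)=1$,
$$T(z_i)=R_{i-1}(z_{i-1},z_i)\cdots R_1(z_1,z_i)\;\rho\;R_{L-1}(z_L,z_i)\cdots R_i(z_{i+1},z_i).\tag{11}$$
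So (i) and (ii) give $T(z_i)\Psi=\kappa\Psi$. The operator
$$S=T(z_2)T(z_4)\cdots T(z_{2m})$$
therefore satisfies $S\Psi=\kappa^m\Psi$ and $vS=v$.

At $z=z^\circ$ all factors in these products are finite, and the leftmost factor of $T(z_{2i})$ is a multiple of $e^{(\ell)}_{2i-1}$. The $T(z_{2i})$ commute, so the image of $S$ lies in the image of every $e^{(\ell)}_{2i-1}$. It is thus contained in the line spanned by the pattern $0$. As $vS=v$, the characteristic polynomial of $S$ at $z^\circ$ is $\lambda^{\dim\mathcal H-1}(\lambda-1)$.

The nonzero constant $\kappa^m$ is a root of the characteristic polynomial identically in $z$, so $\kappa^m=1$. This root is simple at $z^\circ$, hence for generic $z$. Left and right eigenvectors of a simple eigenvalue have nonzero pairing, so $Z\ne0$.

Since $T(t)$ commutes with $S$, the vector $T(t)\Psi$ is a multiple of $\Psi$. Applying $v$ gives $T(t)\Psi=\Psi$.

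For generic $z$, triangularize the commuting family $T(t)$. If two diagonal entries were identically $1$ in $t$, then $1$ would be a multiple eigenvalue of $S$. So $1$ is generically a simple eigenvalue of $T(t)$.

### Step 3. One value determines $Z$

Let $\mathcal W$ be the space of symmetric polynomials in $z_1,\dots,z_{2m}$, of degree at most $\ell(m-1)$ in each variable, that vanish whenever three variables take distinct values with the same $N$th power.

We have $Z\in\mathcal W$. Symmetry follows from (i) and Lemma 4, and the degree bound is (iii). Any three such values can be ordered as in (iv).

We also have $s_Y\in\mathcal W$. Its degree in each variable is $Y_1=\ell(m-1)$. With $\Delta=\prod_{i<j}(z_i-z_j)$, the product $\Delta s_Y$ is the determinant with rows
$$(z_i^{N(m-1)},\dots,z_i^N,1)\otimes(z_i,1).\tag{12}$$
Three rows with the same value of $z_i^N$ are linearly dependent.

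Let $O_i=\{\omega^kx_i:0\le k<N\}$. Call a point *balanced* if its coordinates consist of two distinct elements of each $O_i$. Both $z^\circ$ and $z^*$ are balanced.

**Lemma 5.** *If $f\in\mathcal W$ vanishes at one balanced point, then $f=0$.*

*Proof.* The polynomial $\Delta f$ has degree at most $N(m-1)+1$ in each variable. It vanishes at every unbalanced point of the grid $(O_1\cup\dots\cup O_m)^{2m}$.

Take a balanced zero and vary one coordinate, say one lying in $O_i$. We know $N(m-1)+2$ zeros on this line: all the points of the other orbits, and two points of $O_i$. So $\Delta f$ vanishes on the whole line.

Any two balanced points are connected by permutations and changes of one coordinate within its orbit. Hence $\Delta f$ vanishes on the whole grid. The side $Nm$ of the grid exceeds the degree, so $f=0$. ∎

### Step 4. The value at $z^*$

We first show that $\Psi(z^*)$ is a multiple of $\delta$. By Step 2, $\Psi(z^\circ)$ is a multiple of the pattern $0$. By (i),
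$$\Psi(\dots,x,\omega x,y,\dots)=X\,\Psi(\dots,y,x,\omega x,\dots),\qquad X=R_{i+1}(\omega x,y)R_i(x,y).$$
The Yang–Baxter equation gives
$$X\,e^{(\ell)}_{i+1}=e^{(\ell)}_i\,R_{i+1}(x,y)R_i(\omega x,y).$$
So $X$ turns a cable arch at positions $i+1,i+2$ into a cable arch at positions $i,i+1$. On the remaining cable it acts by a scalar, by (F1).

Starting from $z^\circ$, move $\omega x_1$ to the right past all the later pairs, then do the same with $\omega x_2$, and so on. This takes $z^\circ$ to $z^*$, and the pattern $0$ to a multiple of $\delta$, as required.

A closed cable has weight $U_\ell=1$, so $v(\delta)=1$. Property (v) now gives
$$Z(z^*)=\gamma\,\Pi(z^*).$$

At $z^\circ$, the determinant (12) equals $\prod_i(x_i-\omega x_i)\prod_{i<j}(x_i^N-x_j^N)^2$. Dividing by $\Delta(z^\circ)$ and using the symmetry of $s_Y$, we get
$$\begin{aligned}s_Y(z^*)&=\prod_{i<j}\frac{(x_i^N-x_j^N)^2}{\omega(x_i-x_j)^2(x_i-\omega x_j)(\omega x_i-x_j)}\\&=\prod_{i<j}\ \omega^{\ell}\prod_{k=1}^{\ell}(x_i-\omega^kx_j)(x_i-\omega^{-k}x_j)\\&=\prod_{i<j}(-1)^\ell g(x_i,x_j)\,g(\omega x_j,\omega x_i)=\Pi(z^*).\end{aligned}$$

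Thus $Z-\gamma s_Y$ vanishes at $z^*$, and Lemma 5 gives $Z=\gamma s_Y$. Since $Z\ne0$, we have $\gamma\ne0$. Dividing $\Psi$ by $\gamma$ gives $\Psi_\delta=\Pi$ and $\langle0|\Psi\rangle=s_Y$. This proves (b).

For (a), note that $S$ is unchanged when all the $z_i$ are rescaled by the same factor. So the ratios $\Psi_\alpha/\Psi_\delta$ are homogeneous of degree $0$. The polynomials $\Psi_\alpha$ are therefore homogeneous of degree $\deg\Pi=\ell m(m-1)$.

A common irreducible factor of the components would divide $\Pi$, so it would be some $z_j-\omega^kz_i$ with $1\le k\le\ell$. It would also divide $s_Y$. Then $s_Y$ would vanish at a balanced point, contradicting Lemma 5. Hence the components are coprime. ∎
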